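# The exact range of the spectral criterion for pseudo-Hermiticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostafazadeh's theorem says that a Hamiltonian with discrete spectrum and a complete biorthonormal eigenbasis is pseudo-Hermitian exactly when its spectrum is symmetric under complex conjugation. Its known rigorous forms assume a Riesz basis. We show that with a bounded injective metric the theorem needs neither a basis nor diagonalizability, and that with a boundedly invertible metric it characterizes Riesz bases. For arbitrary closed operators we give a necessary and sufficient condition and show that it cannot be relaxed. We construct a PT-symmetric Hamiltonian with simple real spectrum and a Schauder eigenbasis that is similar to its adjoint but is not pseudo-Hermitian. Thus weak pseudo-Hermiticity is strictly weaker than pseudo-Hermiticity, and an invertible operator similar to its adjoint need not be a product of two self-adjoint operators. Finally, we find the sharp order of the gap between the two notions for $n\times n$ matrices.

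## 1. Background and results

Hilbert spaces are complex and separable, and inner products are linear in the second argument. *Invertible* means bounded with bounded inverse. We write $\operatorname{cond}S=\|S\|\|S^{-1}\|$.

Let $H$ be closed and densely defined. An *intertwiner* of $H$ is an invertible $S$ with $H^*=SHS^{-1}$, domains included. Its *cosquare* is $S^{-1}S^*$. The operator $H$ is *weakly pseudo-Hermitian* [5] if it has an intertwiner, and *pseudo-Hermitian* [1, 6] if it has a self-adjoint one.

A *complete biorthonormal system* $(\psi_n,\phi_n)$ satisfies $\langle\phi_m,\psi_n\rangle=\delta_{mn}$, with both sequences having dense span. For $H$ with compact resolvent, the spectral condition of interest is
$$\dim\ker(H-E)^m=\dim\ker(H-\bar E)^m\qquad(E\in\mathbb C,\ m\ge1).\tag{J}$$

### Previous results

* Mostafazadeh [1] proved that (J) is equivalent to pseudo-Hermiticity for diagonalizable $H$. Jordan blocks were allowed by Mostafazadeh [2] and by Scolarici and Solombrino [3]. The recent formulation of İnce, Mermer and Mostafazadeh [4] makes the hypothesis explicit: $H$ has a Jordan basis that is a Riesz basis. Then (J), pseudo-Hermiticity, weak pseudo-Hermiticity and the existence of a commuting antilinear involution are all equivalent.
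* If $H^*$ has a complete set of eigenvectors with real eigenvalues, there is a bounded positive metric, possibly with unbounded inverse (Dieudonné [7]; Siegl and Krejčiřík [8]).
* Siegl [9] showed that in general neither pseudo-Hermiticity nor antilinear symmetry implies the other. His non-pseudo-Hermitian example is not similar to its adjoint.
* Mostafazadeh [6] asked whether weak pseudo-Hermiticity is actually weaker than pseudo-Hermiticity. He proved that $H$ is pseudo-Hermitian if the spectrum of some cosquare omits a point of the unit circle.
* The closely related question of whether an invertible operator similar to its adjoint is a product of two self-adjoint operators goes back to Radjavi and Williams [10]; see also [11]. The answer is positive for matrices and for operators unitarily equivalent to their adjoints.

I know of no earlier resolution of the last two questions.

### New results

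The first theorem determines how far the spectral criterion extends.

**Theorem 1.**

(a) *Let $H$ have compact resolvent, and let the generalized eigenvectors of $H^*$ have dense span. Then (J) holds if and only if $H^*$ is the closure of $\eta H\eta^{-1}$ for some bounded injective self-adjoint $\eta$.*

(b) *Let $(\psi_n,\phi_n)_{n\ge1}$ be a complete biorthonormal system with $\|\psi_n\|=1$. Let $\mathcal C$ be the class of operators with compact resolvent that satisfy (J) and have every $\psi_n$ as an eigenvector. The following are equivalent:*

1. *$(\psi_n)$ is a Riesz basis.*
2. *Every $H\in\mathcal C$ is pseudo-Hermitian.*
3. *Every $H\in\mathcal C$ with simple spectrum is weakly pseudo-Hermitian.*

The next criterion has no spectral hypothesis.

**Theorem 2.**

(a) *A closed densely defined operator is pseudo-Hermitian if and only if it has an intertwiner whose cosquare $u$ satisfies $\sup_{k\ge1}\|u^k\|<\infty$.*

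(b) *No rate of growth can be allowed. Given $\omega_k>1$ with $\omega_k\to\infty$, there is a non-pseudo-Hermitian operator with compact resolvent and simple real spectrum that has an intertwiner with $\|u^k\|\le\omega_k$ for all $k\ge1$.*

On $L^2(\mathbb T)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, put $(PTh)(x)=\overline{h(-x)}$.

**Theorem 3.** *Let $\varepsilon>0$ and $0<E_1<E_2<\cdots\to\infty$. There is an operator $H$ on $L^2(\mathbb T)$ with compact resolvent such that:*

1. *Its spectrum consists of the algebraically simple eigenvalues $E_n$.*
2. *Its eigenvectors $\psi_n$ form a Schauder basis whose partial sum projections have norm at most $1+\varepsilon$.*
3. *$H$ commutes with $PT$, and $PT\psi_n=\psi_n$ for all $n$.*
4. *$H$ has an intertwiner $S$ with $\operatorname{cond}S\le1+\varepsilon$.*
5. *$H$ is not pseudo-Hermitian.*

In this example both completeness relations of [1] hold in the strong operator topology. So the theorem of [1] and its two corollaries fail under that reading of their hypothesis. One cannot take $\varepsilon=0$ in item 4, because the cosquare would then be unitary and Theorem 2(a) would apply.

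For a matrix $T$, let $h(T)$ be the infimum of $\operatorname{cond}\eta$ over its Hermitian intertwiners. Let $\Phi(n,\kappa)$ be the supremum of $h(T)$ over all $n\times n$ matrices that have an intertwiner with condition number at most $\kappa$.

**Theorem 4.** *For $n\ge3$ and $\kappa>1$,*
$$\frac{\kappa-1}{4\kappa^2}\,\kappa^{n/2}\ \le\ \Phi(n,\kappa)\ \le\ \frac{16\,\kappa^{5/2}}{\kappa-1}\,\kappa^{n/2}.$$
*The upper bound also holds for $n=1,2$.*

Theorems 1(a) and 2(a) extend known devices, credited in their proofs. The main new results are Theorems 1(b), 2(b), 3 and 4. The examples in Theorems 2–4 all rest on one fact: complex phases can almost alternate around a long odd cycle, but real signs cannot.

## 2. Proof of Theorem 1

### Part (a)

If $\eta$ exists, then $\eta H\subset H^*\eta$. So $\eta$ maps $\ker(H-E)^m$ injectively into $\ker(H^*-E)^m$, which has the same dimension as $\ker(H-\bar E)^m$. Exchanging $E$ and $\bar E$ gives (J).

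For the converse we use a block version of the weighted sum in [7, 8]. Partition the spectrum into sets $\{E,\bar E\}$. Let $Q_j$ be the corresponding Riesz projections, $X_j$ their ranges, and $H_j=H|_{X_j}$.

By (J), the matrix $H_j$ is similar to its adjoint. It therefore has a Hermitian intertwiner $G_j$ on $X_j$. (This is classical and also follows from Theorem 4.) Choose $\varepsilon_j>0$ so that
$$\eta=\sum_j\varepsilon_jQ_j^*G_jQ_j$$
converges in norm. Then $\eta=\eta^*$, and $\langle y,\eta Hx\rangle=\langle Hy,\eta x\rangle$ for $x,y\in D(H)$. Hence $\eta H\subset H^*\eta$.

If $\eta x=0$, testing against $y\in X_j$ gives $G_jQ_jx=0$, so $Q_jx=0$ for every $j$. Thus $x$ is orthogonal to all generalized eigenvectors of $H^*$, and $x=0$. So $\eta$ is injective and has dense range.

Take a real $\mu$ outside the spectrum of $H$. Then $(H^*-\mu)\eta D(H)=\operatorname{ran}\eta$ is dense, so $\eta D(H)$ is a core for $H^*$. ∎

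### Part (b)

**Lemma 5.** *Let $(\psi_n,\phi_n)$ be a complete biorthonormal system. Let $A$ be compact with $A\psi_n=\mu_n\psi_n$, where the $\mu_n$ are distinct and nonzero. Then $H=A^{-1}$ is closed and densely defined, with compact resolvent. Its spectrum consists of the algebraically simple eigenvalues $1/\mu_n$, and $\ker(H^*-1/\bar\mu_n)=\mathbb C\phi_n$.*

*Proof.* By density of the span of the $\psi_n$,
$$\langle\phi_n,(A-\mu)^mx\rangle=(\mu_n-\mu)^m\langle\phi_n,x\rangle$$
for all $x$. Since the $\phi_n$ have dense span, $\ker(A-\mu)^m$ is $\mathbb C\psi_n$ if $\mu=\mu_n$, and is zero for all other $\mu$. The same argument applies to $A^*$. The Riesz theory of compact operators gives the rest. ∎

**1 ⇒ 2.** This is the theorem of [1]. The operator $H$ is similar to a diagonal normal operator. For that operator, a permutation of order at most two that pairs conjugate eigenvalues is a self-adjoint intertwiner. Pseudo-Hermiticity is preserved by similarity.

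**2 ⇒ 3** is trivial.

**3 ⇒ 1.** Let $\pi$ be any permutation of $\mathbb N$ with $\pi^2=\mathrm{id}$. Choose distinct nonzero $\mu_n$ with $\mu_{\pi(n)}=\bar\mu_n$ and $\sum|\mu_n|\|\phi_n\|<\infty$. Apply Lemma 5 to $A=\sum\mu_n\psi_n\langle\phi_n,\cdot\rangle$. The resulting $H$ lies in $\mathcal C$ and has simple spectrum, so it has an intertwiner $S_\pi$. Necessarily $S_\pi\psi_n\in\mathbb C\phi_{\pi(n)}$.

The invertible operator $V_\pi=S_{\rm id}^{-1}S_\pi$ therefore satisfies
$$V_\pi\psi_n=d_n\psi_{\pi(n)},\qquad V_\pi^*\phi_{\pi(n)}=\bar d_n\phi_n,\tag{1}$$
where $\|V_\pi^{-1}\|^{-1}\le|d_n|\le\|V_\pi\|$.

By (1), $\sup_n\|\phi_{\pi(n)}\|/\|\phi_n\|<\infty$ for every $\pi$. This forces $\sup_n\|\phi_n\|<\infty$. Otherwise we could choose disjoint pairs of indices along which the ratio tends to infinity, and let $\pi$ swap each pair.

Call $(x_n)$ *Bessel* if $\|\sum a_nx_n\|^2\le C\sum|a_n|^2$ for all finite sums. This property is preserved by bounded operators, bounded scalar factors and finite unions.

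The unit vectors $\psi_n$ tend weakly to zero, because the $\phi_m$ have dense span. Hence there is an infinite set $M$ with infinite complement such that
$$\sum_{m,n\in M,\ m\ne n}|\langle\psi_m,\psi_n\rangle|<\infty.$$
So $(\psi_n)_{n\in M}$ is Bessel. Applying (1) with a $\pi$ that exchanges $M$ and its complement shows that the whole sequence $(\psi_n)$ is Bessel.

Next, $\phi_n=c_nS_{\rm id}\psi_n$ with $|c_n|\le\|\phi_n\|\|S_{\rm id}^{-1}\|$, so $(\phi_n)$ is Bessel too. Finally,
$$\sum|a_n|^2=\Big\langle\sum a_n\phi_n,\sum a_n\psi_n\Big\rangle\le C\Big(\sum|a_n|^2\Big)^{1/2}\Big\|\sum a_n\psi_n\Big\|.$$
Thus the complete sequence $(\psi_n)$ satisfies both Riesz inequalities. ∎

## 3. Proof of Theorem 2

### Part (a)

A self-adjoint intertwiner has cosquare $I$. For the converse we extend the square-root argument known for unitary intertwiners [10].

Taking adjoints in $H^*=SHS^{-1}$ shows that $S^*$ is also an intertwiner. Hence $uHu^{-1}=H$. Also $u^*Su=S$, so
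$$u^{*k}S=Su^{-k}\qquad(k\in\mathbb Z).\tag{2}$$
The negative powers of $u$ are therefore bounded as well. By Sz.-Nagy's theorem [12], an invertible operator whose integer powers are uniformly bounded is similar to a unitary. So $u$ has a bounded Borel functional calculus on the unit circle.

Let $\chi(e^{i\theta})=e^{i\theta/2}$ for $0\le\theta<2\pi$, and put $v=\chi(u)$. Then $v^2=u$. Choose uniformly bounded trigonometric polynomials $p_j$ converging to $\chi$ at every point, and let $\bar p_j$ be their complex conjugates on the circle. Then $p_j(u)\to v$ and $\bar p_j(u)\to v^{-1}$ strongly.

Since $H$ is closed, $v^{\pm1}$ preserve $D(H)$ and commute with $H$. So $\eta=Sv$ is an intertwiner. By (2), $p_j(u)^*S=S\bar p_j(u)$, and weak limits give $v^*S=Sv^{-1}$. Hence
$$\eta^*=v^*S^*=v^*Su=Sv^{-1}u=\eta.\qquad∎$$

### Part (b)

Fix $t\ge1$ and an odd $N\ge3$. On $\ell^2(\mathbb Z_N)$ define
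$$Ue_j=e_{j+1},\qquad Ze_j=\zeta^je_j,\qquad\zeta=-e^{i\pi/N}.$$
Here $\zeta^N=1$ because $N$ is odd. The Hermitian matrices $C_w=(wU+\bar wU^*)/2$ commute with each other, and satisfy $\|C_w\|\le|w|$ and $ZC_wZ^{-1}=C_{\zeta w}$.

Put $C=C_1$, $W=e^{tC}$ and $T=WDW^{-1}$, where $D$ is real and diagonal with distinct entries. The intertwiners of $T$ are exactly the matrices $W^{-1}RW^{-1}$ with $R$ invertible and diagonal. Such a matrix is Hermitian exactly when $R$ is real.

**A well-conditioned intertwiner.** Take $R=Z$. The resulting intertwiner and the powers of its cosquare are
$$S=e^{-tC_{1+\zeta}}Z,\qquad u^k=WZ^{-2k}W^{-1}=e^{tC_{1-\zeta^{-2k}}}Z^{-2k}.$$
Therefore
$$\|S^{\pm1}\|\le e^{\pi t/N},\qquad\|u^k\|\le e^{t\min(2,\,2\pi k/N)}.$$
Only finitely many $k$ have $\omega_k<e^{2t}$, and every $\omega_k>1$. So we can fix $N$ large enough that $\|S^{\pm1}\|\le2$ and $\|u^k\|\le\omega_k$ for all $k\ge1$.

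**Every Hermitian intertwiner has condition number at least $t/8$.** Let $\eta=W^{-1}RW^{-1}$ with $R=\operatorname{diag}(r_j)$ real and invertible. The entire function $G(z)=e^{zC}Re^{zC}$ satisfies
$$G(-t)=\eta,\qquad G(t)=S^{-1}\eta\,(S^*)^{-1},$$
and $\|G(z)\|$ depends only on $\operatorname{Re}z$. By the three lines theorem, $\|G(z)\|\le4\|\eta\|$ for $|\operatorname{Re}z|\le t$. Cauchy's estimate for $G'(0)=CR+RC$ gives $\|CR+RC\|\le4\|\eta\|/t$. Its $(j+1,j)$ entry therefore satisfies
$$\tfrac12|r_j+r_{j+1}|\le4\|\eta\|/t.$$

On the other hand, $\eta^{-1}S=WR^{-1}ZW^{-1}$ has eigenvalues $\zeta^j/r_j$, so $|r_j|\ge1/(2\|\eta^{-1}\|)$. Since $N$ is odd, some cyclic neighbours $r_j,r_{j+1}$ have the same sign. For that pair the two bounds give $\operatorname{cond}\eta\ge t/8$.

**The direct sum.** Carry out this construction for $t=1,2,\dots$, obtaining $T_t$ and $S_t$. Choose the entries of the matrices $D_t$ all distinct, with those of $D_t$ at least $te^{2t}$. Then $\|T_t^{-1}\|\le1/t$, so $H=\bigoplus T_t$ has compact resolvent and simple real spectrum. The intertwiner $\bigoplus S_t$ has the required growth.

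The blocks have disjoint real spectra, so every intertwiner of $H$ is block diagonal. A self-adjoint one would have condition number at least $t/8$ for every $t$, which is impossible. ∎

## 4. Proof of Theorem 3

Give $\mathbb T$ normalized Lebesgue measure and put $e_k(x)=e^{ikx}$. Unmarked norms of functions are $L^2$ norms. The eigenvectors will be $e^fe_k$ for a suitable real even function $f$.

### 4.1 Weights

For a smooth real $f$ of mean zero, let $\tilde f$ be its conjugate function, so that $F=f+i\tilde f$ has only positive frequencies. Let $X$ be the completion of the smooth real even functions of mean zero in the norm $\|f\|_X=\|\tilde f\|_\infty$. Since $\|f\|=\|\tilde f\|\le\|f\|_X$, the space $X$ embeds in $L^2$. Put
$$\mathcal B=\{f\in X:\|f\|_X<1/4\}.$$
The next lemma consists of classical arguments of Zygmund and of Helson and Szegő [13].

**Lemma 6.** *For $f\in\mathcal B$ we have $1\le\|e^{\pm f}\|\le2$. The maps $f\mapsto e^{\pm f}$ are continuous from $\mathcal B$ to $L^2$. If $q$ is a trigonometric polynomial and $q_I$ is its part with frequencies in an interval $I$, then*
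$$\|e^fq_I\|\le\frac{\|e^fq\|}{\cos^2(2\|f\|_X)}.\tag{3}$$

*Proof.* For smooth $f$ we have $\int e^{\pm4F}=1$. Taking real parts gives $\int e^{\pm4f}\le1/\cos1<2$. Fatou's lemma extends this bound to all of $\mathcal B$. Continuity follows because convergence in measure together with an $L^4$ bound implies $L^2$ convergence. The lower bound on $\|e^{\pm f}\|$ is Jensen's inequality.

By continuity it suffices to prove (3) for smooth $f$. Put $\alpha=2\|f\|_X$. Split $q=a+b$ so that every frequency of $a$ exceeds every frequency of $b$. Then $\int a\bar b\,e^{2F}=0$. Also $|1-e^{2i\tilde f}\cos\alpha|\le\sin\alpha$. Hence
$$\Big|\int a\bar b\,e^{2f}\Big|=\Big|\int a\bar b\,e^{2f}\big(1-e^{2i\tilde f}\cos\alpha\big)\Big|\le\sin\alpha\,\|e^fa\|\,\|e^fb\|.$$
So $\|e^fa\|$ and $\|e^fb\|$ are at most $\|e^fq\|/\cos\alpha$. Applying this at both ends of $I$ gives (3). ∎

For $K\ge1$, let $\mathcal A_K$ be the set of $f\in\mathcal B$ with the following property. There are nonzero **real** numbers $r_k$, $k\in\mathbb Z$, such that the multiplier $Re_k=r_ke_k$ satisfies
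$$\|e^{-f}Rq\|\le K\|e^fq\|,\qquad\|e^fR^{-1}q\|\le K\|e^{-f}q\|\tag{4}$$
for all trigonometric polynomials $q$. These sets increase with $K$ and have three further properties.

* **(A1)** In (4), $1/(2K)\le|r_k|\le2K$. To see this, take $q=e_k$.
* **(A2)** $\mathcal A_K$ is relatively closed in $\mathcal B$. Given a convergent sequence in $\mathcal A_K$, (A1) lets us pass to a subsequence along which every $r_k$ converges to a nonzero limit. By Lemma 6, (4) passes to the limit.
* **(A3)** If $f$ is bounded, $g\in\mathcal B$ and $f+g\in\mathcal A_K$, then $g\in\mathcal A_{K'}$ with $K'=Ke^{2\|f\|_\infty}$. This is immediate from (4).

### 4.2 The building block

For odd $N\ge3$ and an integer $1\le s<N$, put
$$t=N^{3/4},\qquad\rho=1-e^{-N},\qquad b(x)=-\tfrac1N\log|1-\rho e^{iNx}|,$$
$$g_{N,s}(x)=t\,b(x)\cos sx.$$
Then $-1/N\le b\le1=b(0)$. The smooth even function $g_{N,s}$ is the real part of $-(t/N)\cos(sx)\log(1-\rho e^{iNx})$, which has only positive frequencies because $s<N$. Hence $g_{N,s}\in X$ and
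$$\|g_{N,s}\|_X\le\tfrac\pi2N^{-1/4}.\tag{5}$$

Suppose that $\tau=2\pi p/N$ with $sp\equiv(N+1)/2\pmod N$. Then $b(x+\tau)=b(x)$ and $\cos s(x+\tau)=-\cos(sx+\pi/N)$. Therefore
$$\|g_{N,s}+g_{N,s}(\cdot+\tau)\|_\infty\le\pi N^{-1/4}.\tag{6}$$

**Lemma 7.** *For every $K\ge1$ there is $N_0$ such that $g_{N,s}\notin\mathcal A_K$ for all odd $N\ge N_0$ and all $1\le s<N$.*

*Proof.* Write $g=g_{N,s}$ and $c=\cos sx$.

*Step 1: two pointwise bounds.* The bounds on $b$ give
$$g\ge t\min(c,0)-1\ge t(c-1)/2-1.$$
Using $e^{y-1}\ge y$ with $y=t(1+c)/2$, we obtain
$$e^{t+g}\ge\tfrac t4|1+e_s|^2.\tag{7}$$
Next put $v=|1-\rho e_N|$, so that $|1-e_N|/2\le v\le2$. We have $e^g=v^{-tc/N}$ with $|tc/N|\le1$. Hence
$$e^g\ge\min(v,1/v)\ge\frac v4\ge\frac{|1-e_N|}8\ge\frac{|1-e_{sN}|}{8N}.\tag{8}$$

*Step 2: two averaged bounds.* Suppose that (4) holds for $g$, and put $\sigma_k=1/r_k$. Let $q_L=L^{-1/2}\sum_{k=1}^Le_k$. Since $|q_L|^2$ is the Fejér kernel, $\|e^{-g}q_L\|\to e^{-g(0)}=e^{-t}$. So (4) gives
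$$\limsup_{L\to\infty}\|e^{t+g}R^{-1}q_L\|\le K.$$
Insert (7) and (8) in turn, and apply Parseval's identity. End terms are negligible because $\sigma$ is bounded. We get
$$\limsup_{L\to\infty}\frac1L\sum_{k=1}^L|\sigma_k+2\sigma_{k+s}+\sigma_{k+2s}|^2\le\frac{16K^2}{t^2},$$
$$\limsup_{L\to\infty}\frac1L\sum_{k=1}^L|\sigma_k-\sigma_{k+sN}|^2\le64K^2N^2e^{-2t}.$$

*Step 3: parity.* Fix an integer $J>8K^2$ and put $\gamma=1/(2KJ)$. Define
$$\Lambda_1=\{k\ge1:|\sigma_k+2\sigma_{k+s}+\sigma_{k+2s}|>\gamma\},\qquad\Lambda_2=\{k\ge1:\sigma_k\sigma_{k+sN}<0\}.$$
By Step 2 and (A1), their upper densities are at most $16K^2/(\gamma t)^2$ and $64K^4N^2e^{-2t}$ respectively. Since $t^2=N^{3/2}$, for all $N$ beyond a threshold depending only on $K$ we have
$$(N+J)\frac{16K^2}{\gamma^2t^2}+64K^4N^2e^{-2t}<1.$$
So there is $k\ge1$ with $k\notin\Lambda_2$ and $k+is\notin\Lambda_1$ for $0\le i<N+J$.

Put $y_i=(-1)^i\sigma_{k+is}$. Then $1/(2K)\le|y_i|\le2K$, and
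$$|y_{i+2}-2y_{i+1}+y_i|\le\gamma\qquad(0\le i<N+J).$$
Since $N$ is odd and $k\notin\Lambda_2$, we have $y_0y_N<0$. Hence some $0\le j<N$ has $y_jy_{j+1}<0$, and so $|y_{j+1}-y_j|\ge1/K$.

The $J$ differences $y_{i+1}-y_i$ with $j\le i<j+J$ therefore have the same sign and modulus at least $1/K-J\gamma=1/(2K)$. This gives $|y_{j+J}-y_j|\ge J/(2K)>4K$, contradicting $|y_i|\le2K$. ∎

### 4.3 Summing the blocks

**Lemma 8.** *For $0<\delta<1/4$ there are $f\in X$ and $\tau\in\mathbb R$ such that*
$$\|f\|_X\le\delta,\qquad\|f+f(\cdot+\tau)\|_\infty\le\delta,\qquad f\notin\bigcup_K\mathcal A_K.$$

*Proof.* Start with $f_0=0$, the closed ball $\mathcal U_0\subset X$ of radius $\delta$ about $0$, and $I_0=[1,2]$. We construct smooth $f_j\in X$, nested closed balls $\mathcal U_j$ centred at $f_j$ with radii in $(0,2^{-j}]$, and nested nondegenerate compact intervals $I_j$. With $g_j=f_j-f_{j-1}$, they will satisfy
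$$\mathcal U_j\cap\mathcal A_j=\emptyset,\qquad\|g_j+g_j(\cdot+\tau)\|_\infty<\delta2^{-j}\quad(\tau\in I_j).\tag{9}$$

At step $j\ge1$, take a large prime $N$ and $0<p<N$ with $\tau_j=2\pi p/N$ in the interior of $I_{j-1}$. Solve $sp\equiv(N+1)/2\pmod N$ with $1\le s<N$, and set $f_j=f_{j-1}+g_{N,s}$. If $N$ is large enough, then:

* $f_j$ is in the interior of $\mathcal U_{j-1}$, by (5);
* $f_j\notin\mathcal A_j$, by (A3) and Lemma 7 with $K=je^{2\|f_{j-1}\|_\infty}$;
* the inequality in (9) holds at $\tau_j$, by (6).

By (A2) and the continuity of $g_j$, a small ball $\mathcal U_j$ about $f_j$ and a small interval $I_j$ about $\tau_j$ satisfy (9).

Now let $f=\lim f_j\in\bigcap\mathcal U_j$, and take $\tau\in\bigcap I_j$. Summing the inequalities in (9) completes the proof. ∎

### 4.4 The Hamiltonian

Choose $0<\delta<1/4$ so small that $e^{2\delta}$ and $1/\cos^2(2\delta)$ are at most $1+\varepsilon$. Take $f$ and $\tau$ from Lemma 8. List $\mathbb Z$ as $(k_n)=(0,-1,1,-2,2,\dots)$ and put
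$$\psi_n=e^fe_{k_n},\qquad\phi_n=e^{-f}e_{k_n}.$$
This system is biorthonormal. It is complete because, for $h\in L^2$, the functions $he^{\pm f}$ are integrable and so are determined by their Fourier coefficients.

By (3), the projections $\Pi_n=\sum_{m\le n}\psi_m\langle\phi_m,\cdot\rangle$ have norm at most $1+\varepsilon$. So $\Pi_n\to I$ and $\Pi_n^*\to I$ strongly. The series
$$A=\sum_n(E_n^{-1}-E_{n+1}^{-1})\Pi_n$$
converges in norm. Thus $A$ is compact, and $A\psi_n=E_n^{-1}\psi_n$. By Lemma 5, $H=A^{-1}$ satisfies items 1 and 2.

Since $f$ is real and even, $PT\psi_n=\psi_n$. So $PT$ commutes with $A$ and hence with $H$. This is item 3.

Define
$$(Sh)(x)=e^{-f(x)-f(x+\tau)}h(x+\tau).$$
Then $\|S^{\pm1}\|\le e^\delta$ and $S\psi_n=e^{ik_n\tau}\phi_n$. Hence $SA=A^*S$, and so $H^*=SHS^{-1}$. This is item 4.

Suppose that $\eta$ is a self-adjoint intertwiner. By Lemma 5, $\eta\psi_n=r_{k_n}\phi_n$, where $r_{k_n}=\langle\psi_n,\eta\psi_n\rangle$ is real and nonzero. Thus $\eta(e^fq)=e^{-f}Rq$ for every trigonometric polynomial $q$. So (4) holds with $K=\max(\|\eta\|,\|\eta^{-1}\|)$, contradicting Lemma 8. This proves item 5. ∎

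For $E_n=(k_n+\frac14)^2$, the operator $H$ is formally $(-i\,d/dx+\frac14+if')^2$. It describes a particle on a ring in a singular imaginary vector potential.

**Corollary 9.** *There is an invertible operator $T=I+A$, with $A$ of arbitrarily small trace norm, that is similar to $T^*$ but is not a product of two bounded self-adjoint operators.*

*Proof.* Take $A$ as above with $\sum E_n^{-1}$ small. Its trace norm is at most $4\sum E_n^{-1}$, and $T^*=STS^{-1}$. Suppose that $T=BC$ with $B$ and $C$ self-adjoint. Then $B$ is surjective and self-adjoint, hence invertible, and $B^{-1}T=C=T^*B^{-1}$. So $B^{-1}$ is a self-adjoint intertwiner of $A$, and therefore of $H$. This is impossible. ∎

## 5. Proof of Theorem 4

### Upper bound

We use the following theorem of Badea, Beckermann and Crouzeix [14, Theorem 1.2], combined with Runge approximation. If $\|u\|,\|u^{-1}\|\le\kappa$ and $g$ is holomorphic near the annulus $\kappa^{-1}\le|z|\le\kappa$, then
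$$\|g(u)\|\le\big(2+2/\sqrt3\big)\sup|g|\le4\sup|g|,\tag{10}$$
with the supremum taken over that annulus. Estimating a resolvent by interpolation at the eigenvalues is a familiar method on the disc; see [15].

Let $S$ be an intertwiner of $T$ with $\operatorname{cond}S\le\kappa$. Its cosquare satisfies $\|u^{\pm1}\|\le\kappa$. Fix $\varrho>\kappa$ and put
$$\Omega=\{\varrho^{-1}<|z|<\varrho\},\qquad p(z)=\det(z-u)=\prod_{j=1}^n(z-\lambda_j).$$
All the $\lambda_j$ lie in $\Omega$. Let $w$ be harmonic in $\Omega$ with boundary values $\log|p|$. Write $w=\operatorname{Re}F+\alpha\log|z|$, with $F$ holomorphic in $\Omega$ and $\alpha$ real. Choose an integer $k$ with $|\alpha-k|\le1/2$, and put
$$B(z)=p(z)e^{-F(z)}z^{-k}.$$
Then $B(u)=0$ by the Cayley–Hamilton theorem. The function $|B|=|p|e^{-w}|z|^{\alpha-k}$ has boundary values at most $\varrho^{1/2}$.

Circular means of $w$ are affine functions of $\log|z|$. So the mean of $w$ on the unit circle is the average of its two boundary means. Put $a_j=\log|\lambda_j|$. By Jensen's formula, the mean of $\log|B|$ on the unit circle is
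$$\sum_j\Big(\max(0,a_j)-\frac{\log\varrho+a_j}2\Big)=\frac12\sum_j(|a_j|-\log\varrho)\ge-\frac n2\log\varrho.$$
Hence $|B(\zeta)|\ge\varrho^{-n/2}$ for some $\zeta$ with $|\zeta|=1$.

The function
$$g(z)=\frac{1-B(z)/B(\zeta)}{z-\zeta}$$
is holomorphic in $\Omega$, and $g(u)(u-\zeta)=I$. The maximum principle and (10) give
$$\|(u-\zeta)^{-1}\|\le4\,\frac{1+\varrho^{(n+1)/2}}{1-\varrho^{-1}}\le\frac{8\varrho^{(n+3)/2}}{\varrho-1}.$$

Choose $c$ with $\bar c^{\,2}=-\zeta$. Then
$$\eta=cS^*+\bar cS=cS(u-\zeta)$$
is a Hermitian intertwiner of $T$, and $\operatorname{cond}\eta\le2\kappa\|(u-\zeta)^{-1}\|$. Letting $\varrho\downarrow\kappa$ proves the upper bound.

### Lower bound

First let $n$ be odd, and put $\lambda=\frac12\log\kappa$. Define $x_j=\lambda(n/2-|j|)$ for $|j|\le n$, and extend this sequence with period $2n$. Then $x_{j+n}=-x_j$ and $|x_{j+1}-x_j|=\lambda$. Hence $y_j=(-1)^jx_j$ has period $n$.

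On $\ell^2(\mathbb Z_n)$ let $W=\operatorname{diag}(e^{y_j})$ and let $U$ be the cyclic shift. Put $T=WDW^{-1}$, where $D$ is a Hermitian circulant matrix with simple spectrum. The intertwiners of $T$ are the matrices $W^{-1}RW^{-1}$ with $R$ an invertible circulant. In particular, $S=W^{-1}UW^{-1}$ is one. It is a weighted shift with weights $e^{\pm\lambda}$, so $\|S^{\pm1}\|\le\sqrt\kappa$.

Let $\eta=W^{-1}RW^{-1}$ be a Hermitian intertwiner. There are unique expansions
$$R=\sum_ka_kU^k,\qquad R^{-1}=\sum_kb_kU^k,$$
over the **odd** integers $|k|\le n$, subject to $a_n=a_{-n}$ and $b_n=b_{-n}$. Since $R$ is Hermitian, $a_{-k}=\bar a_k$. For these $k$,
$$y_k+y_0=\lambda|k|,\qquad-y_{k+1}-y_1=x_1-x_{k+1}\ge\lambda|k|-2\lambda.$$
Computing the norms of $\eta^{-1}e_0$ and $\eta e_1$ therefore gives
$$\sum_k|b_k|^2\kappa^{|k|}\le\|\eta^{-1}\|^2,\qquad\sum_k|a_k|^2\kappa^{|k|}\le\kappa^2\|\eta\|^2.$$

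Put $a(z)=\sum a_kz^k$ and $b(z)=\sum b_kz^k$. Their product is even, so $a(z)b(z)=d(z^2)$ with $d(w)=\sum_{|m|\le n}d_mw^m$. By the Cauchy–Schwarz inequality,
$$|d_m|\le\kappa^{1-|m|}\operatorname{cond}\eta.\tag{11}$$

Since $d(U^2)=I$ and $n$ is odd, $d$ equals $1$ at every $n$th root of unity. So reducing the exponents of $d$ modulo $n$ into the range $|m|\le(n-1)/2$ yields the constant $1$. It follows that
$$|d(w)-1|\le2\sum_{|m|\ge(n+1)/2}|d_m|\qquad(|w|=1).$$

The function $a$ is real on the unit circle and satisfies $a(-z)=-a(z)$. It therefore vanishes somewhere on the circle, and so does $d$. With (11) this gives
$$1\le\frac{4\kappa^{1-(n+1)/2}}{1-\kappa^{-1}}\operatorname{cond}\eta,$$
that is,
$$\operatorname{cond}\eta\ge\tfrac14(\kappa-1)\kappa^{(n-3)/2}.$$

For even $n$, add a $1\times1$ block with a new real eigenvalue to the example of size $n-1$, and replace $S$ by $S\oplus1$. All intertwiners are then block diagonal, so $h(T)\ge\frac14(\kappa-1)\kappa^{(n-4)/2}$. Both cases give the stated bound. ∎

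**Corollary 10.** *Fix positive integers $n_j$. Consider the orthogonal sums $\bigoplus T_j$ of $n_j\times n_j$ matrices whose spectra are pairwise disjoint and each invariant under conjugation. Weak pseudo-Hermiticity implies pseudo-Hermiticity throughout this class if and only if $\sup_jn_j<\infty$.*

*Proof.* All intertwiners of such a sum are block diagonal. If the $n_j$ are bounded and the sum has an intertwiner, the upper bound gives Hermitian intertwiners $\eta_j$ of $T_j$ with $\|\eta_j\|=1$ and $\sup\|\eta_j^{-1}\|<\infty$. Their direct sum is a self-adjoint intertwiner.

If the $n_j$ are unbounded, use the lower-bound examples with $\kappa=2$, and Hermitian blocks when $n_j\le2$. Add real scalars to make the spectra disjoint. The sum has an intertwiner of condition number at most $2$, while $h(T_j)$ is unbounded. ∎
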